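# Totally odd triple zeta values span depth three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every motivic triple zeta value of odd weight is, modulo lower depth, a rational linear combination of triple zeta values whose arguments are odd and at least 3. This settles, in every weight, the depth three case of three conjectures: Li's exact sequence conjecture, Brown's uneven Broadhurst–Kreimer conjecture, and Tasaka's isomorphism conjecture. The main step is a 2-adic rigidity theorem for polynomials in three variables.

## 1. Introduction

### 1.1. The conjectures

Let $\mathcal H=\bigoplus_N\mathcal H_N$ be the algebra of motivic multiple zeta values $\zeta^{\mathfrak m}(n_1,\dots,n_r)$ [B1], with the summation convention $k_1<\dots<k_r$. Let $\mathfrak D$ be its depth filtration, and put
$$G_r=\operatorname{gr}^{\mathfrak D}_r\big(\mathcal H/\zeta^{\mathfrak m}(2)\mathcal H\big).$$
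A value is *totally odd* if all $n_i$ are odd and at least 3. The totally odd values of depth $r$ span a subspace $G_r^{\rm odd}\subseteq G_r$. All duals below are graded duals.

Put $V=x^2\mathbb Q[x^2]$ and $M_r=V^{\otimes r}$. We identify $M_r$ with the span of the monomials in $x_1,\dots,x_r$ whose exponents are all even and positive. Let $\Pi:\mathbb Q[x_1,\dots,x_r]\to M_r$ delete all other monomials. A polynomial of degree $d$ in $r$ variables has *weight* $d+r$.

The space of restricted even period polynomials is
$$\mathbb P=\{p\in M_2:\ p(x_1,x_2)+p(x_1-x_2,x_1)-p(x_1-x_2,x_2)=0\}.$$
The weight series of $V$ and $\mathbb P$ are, respectively,
$$\mathbb O=\frac{t^3}{1-t^2},\qquad \mathbb S=\frac{t^{12}}{(1-t^4)(1-t^6)}.$$

The motivic coaction gives derivations $\partial_m:G_r\to G_{r-1}$ for odd $m\ge3$. They preserve the totally odd subspaces [B2, §10]. Put $\widetilde\partial=\sum_m\zeta^{\mathfrak m}(m)\otimes\partial_m$ and $D=(v\otimes1)(1\otimes\widetilde\partial)$. Here $G_1=V^\vee$, and $v:G_1\otimes G_1\to\mathbb P^\vee$ is dual to the inclusion of $\mathbb P$. **Li's conjecture** [L1, Conjecture 1.4] states that
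$$0\to G_r^{\rm odd}\xrightarrow{\ \widetilde\partial\ }G_1^{\rm odd}\otimes G_{r-1}^{\rm odd}\xrightarrow{\ D\ }\mathbb P^\vee\otimes G_{r-2}^{\rm odd}\to0\tag{$*_r$}$$
is exact.

For $\phi\in V$ and a polynomial $g$ in $r-1$ variables, the linearized Ihara action is
$$\phi\circ g=\phi(x_1)g(x_2,\dots,x_r)+\sum_{i=1}^{r-1}\phi(x_{i+1}-x_i)\big(g(\dots,\widehat{x_{i+1}},\dots)-g(\dots,\widehat{x_i},\dots)\big).\tag{1}$$
Brown's matrix $C_{N,r}$ is the weight $N$ part of the endomorphism
$$\phi_1\otimes\dots\otimes\phi_r\longmapsto\Pi\big(\phi_1\circ(\phi_2\circ\cdots(\phi_{r-1}\circ\phi_r)\cdots)\big)$$
of $M_r$. **Brown's conjecture** [B2, §10] states that $\operatorname{rank}C_{N,r}$ and $\dim (G_r^{\rm odd})_N$ both equal the coefficient of $t^Ny^r$ in $(1-\mathbb Oy+\mathbb Sy^2)^{-1}$.

Define $E_r:V\otimes M_{r-1}\to M_r$ by $E_r(\phi\otimes m)=\Pi(\phi\circ m)$. Let
$$\xi_r:\mathbb P\otimes M_{r-2}\to V\otimes M_{r-1}$$
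be the restriction of $1\otimes E_{r-1}$. **Tasaka's conjecture** states that $\xi_r$ is an isomorphism onto $\ker E_r$. See [T], and [L2, §4] for this form of it.

### 1.2. Previous results

The depth two statements are known, by Gangl–Kaneko–Zagier [GKZ], Baumard–Schneps [BS] and Li [L1, Theorem 1.3]. In depth three the following was known.

- Goncharov [G2] determined the full space $G_3$. Li [L1, Theorem 1.6] deduced the analogue of $(*_3)$ without the superscripts "odd".
- Li [L1, Theorem 1.5] proved that in $(*_3)$ the map $\widetilde\partial$ is injective and $D$ is surjective. He also proved that $\xi_3$ is injective. Exactness in the middle was conditional.
- Tasaka [T, §2.1] left open whether the totally odd values span depth three. Li [L1, §7] reduced this question to Tasaka's conjecture.
- Upper bounds for $\operatorname{rank}C_{N,r}$ and further conditional implications are in [T], [DMNW], [L2] and the references there. Brown verified his rank formula numerically up to weight 30.

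To my knowledge, the matching lower bound in all weights was not known in any depth $r\ge3$.

### 1.3. New results

**Theorem 1.** *For every odd $N\ge3$, the space $\mathfrak D_3\mathcal H_N$ is spanned by the totally odd values $\zeta^{\mathfrak m}(n_1,n_2,n_3)$ of weight $N$ and the products $\zeta^{\mathfrak m}(2)^j\zeta^{\mathfrak m}(N-2j)$, $0\le j\le (N-3)/2$. Moreover:*

*(a) $G_3^{\rm odd}=G_3$.*

*(b) The sequence $(*_3)$ is exact.*

*(c) $\displaystyle\sum_N\dim(G_3^{\rm odd})_N\,t^N=\sum_N\operatorname{rank}C_{N,3}\,t^N=\mathbb O^3-2\,\mathbb O\,\mathbb S.$*

*(d) The map $\xi_3:\mathbb P\otimes V\to\ker E_3$ is an isomorphism.*

By the period map, the spanning statement also holds for real multiple zeta values.

Theorem 1 follows from a statement about polynomials. For $f\in\mathbb Q[x_1,x_2,x_3]$ put $f^\sharp(u_1,u_2,u_3)=f(u_1,u_1+u_2,u_1+u_2+u_3)$. The linearized double shuffle space $\mathfrak{ls}_3$ consists of those $f$ for which both $\psi=f$ and $\psi=f^\sharp$ satisfy
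$$\psi(x,y,z)+\psi(y,x,z)+\psi(y,z,x)=0.\tag{2}$$

**Theorem 2.** *The projection $\Pi$ is injective on $\mathfrak{ls}_3$.*

Together with results of Goncharov and Horozov on $GL_4(\mathbb Z)$, Theorem 1 also gives part of the next case.

**Corollary 3.** *In $(*_4)$ the map $D$ is surjective. The map $\xi_4$ is injective.*

We do not prove the remaining assertions of the conjectures for $r\ge4$.

The proof of Theorem 2 uses coordinates in which elements of $\mathfrak{ls}_3$ are even in each variable. There the problem becomes one about two symmetries, each 2-adically close to a reflection. Composing them gives a translation, which forces a derivative to vanish. The finite symmetries of (2) are well known [G2], [IKZ], [IO]. Composing involutions to obtain a translation is the standard device in depth two [BS], and 2-adic nonvanishing arguments are familiar from [B1].

## 2. Results that we quote

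For a linear form $\lambda$ on $\operatorname{gr}_r^{\mathfrak D}\mathcal H_N$, put
$$f_\lambda=\sum_{\substack{n_1+\dots+n_r=N\\ n_i\ge1}}\lambda\big(\zeta^{\mathfrak m}(n_1,\dots,n_r)\big)\,x_1^{n_1-1}\cdots x_r^{n_r-1}.$$
Divergent values are shuffle-regularized, with $\zeta^{\mathfrak m}(1)=0$. The polynomial $f_\lambda$ determines $\lambda$. The form $\lambda$ kills the totally odd values if and only if $\Pi f_\lambda=0$.

Let $U_r\cong G_r^\vee$ be the space of the $f_\lambda$ with $\lambda\in G_r^\vee$. Then $U_0=\mathbb Q$, $U_1=V$, and
$$G_r^{\rm odd}=G_r\iff \Pi\text{ is injective on }U_r.\tag{3}$$

**(F1) Double shuffle.** Motivic multiple zeta values satisfy the regularized double shuffle relations (see [S], [B2]). These have the following consequences.

- In even weight, $\operatorname{gr}_2^{\mathfrak D}\mathcal H$ is spanned by totally odd values [GKZ, Theorems 1 and 2].
- In odd weight $w$, the space $\mathfrak D_2\mathcal H_w$ is spanned by the products $\zeta^{\mathfrak m}(2)^j\zeta^{\mathfrak m}(w-2j)$ (Euler; see [GKZ]).
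- If a linear form $\lambda$ on $\operatorname{gr}_3^{\mathfrak D}\mathcal H_N$ kills all products $\zeta^{\mathfrak m}(l)\zeta^{\mathfrak m}(m,n)$, then $f_\lambda\in\mathfrak{ls}_3$ [IKZ], [B2].

In particular $G_2^{\rm odd}=G_2$.

**(F2) The coaction.** We have $f_{\lambda\partial_m}=x^{m-1}\circ f_\lambda$. See [B2, §6] and [T, §3.1].

**(F3) Goncharov's theorem** ([G2]; see [L1, §4.1 and Theorem 1.6]). We have $\mathfrak{ls}_3\subseteq U_3$. For $r=2,3$ the sequence
$$0\to G_r\xrightarrow{\widetilde\partial} G_1\otimes G_{r-1}\xrightarrow{D}\mathbb P^\vee\otimes G_{r-2}\to0$$
is exact. By (F2), its dual is the exact sequence
$$0\to\mathbb P\otimes U_{r-2}\xrightarrow{\,1\otimes\circ\,}V\otimes U_{r-1}\xrightarrow{\ \circ\ }U_r\to0\qquad(r=2,3).\tag{4}$$
So $U_3$ is spanned by the polynomials $\phi_1\circ(\phi_2\circ\phi_3)$ with $\phi_i\in V$. Its weight series is $\mathbb O(\mathbb O^2-\mathbb S)-\mathbb S\mathbb O=\mathbb O^3-2\mathbb O\mathbb S$.

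## 3. A 2-adic rigidity theorem

Define two commuting operators on $\mathbb Q[a^2,b^2,c^2]$ by
$$T_bk=\tfrac12\big(k(a,b+a,c)+k(a,b-a,c)\big),\qquad T_ck=\tfrac12\big(k(a,b,c+a)+k(a,b,c-a)\big).$$
They preserve total degree. They are invertible, because $T_b-1$ lowers the degree in $b$ and $T_c-1$ lowers the degree in $c$.

**Proposition 4.** *Let $k\in\mathbb Q[a^2,b^2,c^2]$. Suppose that $T_bk$ is symmetric in $a,b$ and that $T_ck$ is symmetric in $a,c$. Then $k$ does not depend on $a$.*

Write $k=\kappa(a^2,b^2,c^2)$ with $\kappa\in\mathbb Q[X,Y,Z]$, and put
$$K=\partial_X\kappa,\qquad K'=\partial_XK,\qquad R=\mathbb Z_{(2)}[X,Y,Z].$$
Here $\mathbb Z_{(2)}$ is the ring of rational numbers with odd denominator. A congruence modulo $2^n$ means that the difference lies in $2^nR$. The divided derivatives $\partial^{[i]}=\partial^i/i!$ preserve $R$. When only the first argument changes, we omit the arguments $Y,Z$.

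We will assume that $K$ lies in $R$. The polynomial $\kappa$ itself need not lie in $R$.

**Lemma 5.** *Suppose that $T_bk$ is symmetric in $a,b$ and that $K\in R$. Then*
$$\kappa(X)-\kappa(Y-X)\equiv2X(Y-X)K'(X)\pmod 4,\tag{5}$$
$$K'(Y-X)\equiv K'(X)\pmod 2.\tag{6}$$

*Proof.* Since $(b\pm a)^2=a^2+b^2\pm2ab$, Taylor's formula gives
$$T_bk=\sum_{j\ge0}(4a^2b^2)^j\,\big(\partial_Y^{[2j]}\kappa\big)(a^2,a^2+b^2,c^2).$$
Let $\rho$ be the substitution $X\mapsto Y-X$, and put $Q=X(Y-X)$. The elements $a^2,\ a^2+b^2,\ c^2$ are algebraically independent, so we may rename them $X,Y,Z$. Symmetry in $a,b$ then reads
$$\sum_{j\ge0}(4Q)^j\,(1-\rho)\,\partial_Y^{[2j]}\kappa=0.\tag{7}$$

Put $e=\kappa-\rho\kappa$. The chain rule gives $\partial_Y\rho=\rho(\partial_X+\partial_Y)$. Also $\partial_X^{[i]}\kappa=\frac1i\partial_X^{[i-1]}K$ for $i\ge1$. Hence
$$(1-\rho)\,\partial_Y^{[n]}\kappa=\partial_Y^{[n]}e+\sum_{i=1}^n\frac1i\,\rho\big(\partial_X^{[i-1]}\partial_Y^{[n-i]}K\big).$$
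Substituting this in (7), we get
$$e+\sum_{j\ge1}(4Q)^j\,\partial_Y^{[2j]}e=-\sum_{j\ge1}\sum_{i=1}^{2j}\frac{4^j}{i}\,Q^j\rho\big(\partial_X^{[i-1]}\partial_Y^{[2j-i]}K\big).\tag{8}$$

For $1\le i\le2j$, the number $4^j/i$ lies in $4\mathbb Z_{(2)}$ unless $(j,i)=(1,2)$. This is clear for $j=1$, and for $j\ge2$ we have $v_2(i)\le\log_2(2j)\le2j-2$. So the right side of (8) is congruent to $2Q\,\rho K'$ modulo 4. In particular it lies in $2R$.

If $e\ne0$, let $n\in\mathbb Z$ be maximal with $e\in2^nR$. The left side of (8) is congruent to $e$ modulo $2^{n+2}$, so it does not lie in $2^{n+1}R$. Therefore $n\ge1$. Thus $e\in2R$ in all cases, and (8) gives
$$e\equiv2Q\,\rho K'\pmod4.$$
Finally $K'-\rho K'=\partial_X^2e\in2R$. This is (6), and (5) follows. ∎

*Proof of Proposition 4.* Suppose $K\ne0$. After scaling $k$, we may assume that $K\in R$ and $K\notin2R$. By Lemma 5, the congruences (5) and (6) hold. By the same lemma with $b$ and $c$ interchanged, they also hold with $Z-X$ in place of $Y-X$.

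Put $\delta=Z-Y$. Apply the reflections $X\mapsto Y-X$ and $X\mapsto Z-X$ alternately:
$$X_0=X,\quad X_1=Y-X,\quad X_2=X+\delta,\quad X_3=Y-X-\delta,\quad X_4=X+2\delta.$$
Each sum $X_i+X_{i+1}$ is $Y$ or $Z$, and substituting $X_i$ for $X$ preserves congruences. So $K'(X_i)\equiv K'(X)\pmod2$ for all $i$, and
$$\kappa(X_i)-\kappa(X_{i+1})\equiv2X_iX_{i+1}K'(X)\pmod4\qquad(0\le i\le3).$$
Modulo 2 we have
$$\sum_{i=0}^3X_iX_{i+1}=X_1(X_0+X_2)+X_3(X_2+X_4)\equiv\delta(X_1+X_3)\equiv\delta^2.$$
Adding the four congruences therefore gives
$$\kappa(X)-\kappa(X+2\delta)\equiv2\delta^2K'\pmod4.\tag{9}$$

On the other hand, $2^i/i\in4\mathbb Z_{(2)}$ for $i\ge3$. So Taylor's formula gives
$$\kappa(X+2\delta)-\kappa(X)=\sum_{i\ge1}\frac{2^i}{i}\,\delta^i\,\partial_X^{[i-1]}K\equiv2\delta K+2\delta^2K'\pmod4.\tag{10}$$
Adding (9) and (10) yields $2\delta K\equiv0\pmod 4$. Hence $(Z-Y)K=0$ in the integral domain $\mathbb F_2[X,Y,Z]$. This contradicts $K\notin2R$. ∎

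## 4. Proof of Theorem 2

For a polynomial $g$, let $g^{\rm ev}$ be its average over all sign changes of the variables. It is the sum of the monomials of $g$ whose exponents are all even. Unlike $\Pi g$, it retains monomials with an exponent equal to zero.

For $\phi\in V$ put $\phi^*(x,y)=\frac12(\phi(x+y)+\phi(x-y))$. This polynomial is symmetric and even in each variable. In each term of the sum in (1), average first over the sign of the variable omitted from $g$. This gives
$$(\phi\circ g)^{\rm ev}=\phi(x_1)g^{\rm ev}(x_2,\dots,x_r)+\sum_{i=1}^{r-1}\phi^*(x_i,x_{i+1})\big(g^{\rm ev}(\dots,\widehat{x_{i+1}},\dots)-g^{\rm ev}(\dots,\widehat{x_i},\dots)\big).\tag{11}$$

**Lemma 6.** *If $f\in U_3$ and $F=f^{\rm ev}$, then*
$$F(0,x,y)+F(x,x,y)+F(x,y,y)=0.$$

*Proof.* By (F3) we may take $f=\phi_1\circ(\phi_2\circ\phi_3)$. Put $J=(\phi_2\circ\phi_3)^{\rm ev}$. Since $\phi_i(0)=0$ and $\phi_i^*(0,x)=\phi_i(x)$, formula (11) gives
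$$J(x,x)=\phi_2(x)\phi_3(x)=-J(0,x).$$
With $\alpha=\phi_1(x)$ and $\beta=\phi_1^*(x,y)$, it also gives
$$\begin{aligned}
F(0,x,y)&=\alpha\big(J(0,y)-J(x,y)\big)+\beta\big(J(0,x)-J(0,y)\big),\\
F(x,x,y)&=\alpha J(x,y)+\beta\big(J(x,x)-J(x,y)\big),\\
F(x,y,y)&=\alpha J(y,y)+\beta\big(J(x,y)-J(y,y)\big).
\end{aligned}$$
The sum is $(\alpha-\beta)\big(J(0,y)+J(y,y)\big)+\beta\big(J(0,x)+J(x,x)\big)=0$. ∎

Now let $f\in\mathfrak{ls}_3$ satisfy $\Pi f=0$. We may assume that $f$ is homogeneous, of degree $d$.

### Step 1. Symmetries

Interchanging $x$ and $z$ in (2) leaves the sum of the last two terms unchanged. So every solution $\psi$ of (2) satisfies the first identity below, and hence also the second:
$$\psi(x,y,z)=\psi(z,y,x),\qquad \psi(x,y,z)+\psi(y,z,x)+\psi(z,x,y)=0.\tag{12}$$

Define a polynomial $h$ by $f^\sharp(u_1,u_2,u_3)=h(u_1+u_2,\,u_2+u_3,\,u_3+u_1)$. Equivalently,
$$f(x_1,x_2,x_3)=h(x_2,\ x_3-x_1,\ x_1-x_2+x_3).\tag{13}$$
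For $\psi=f^\sharp$, the identities (12) become
$$h(a,b,c)=h(b,a,c),\qquad h(a,b,c)+h(b,c,a)+h(c,a,b)=0.\tag{14}$$

For $\psi=f$, the first identity in (12) says that $h$ is even in its second argument. By the first identity in (14), it is even in its first argument. By the second identity in (14), it is then even in its third. Thus $h\in\mathbb Q[a^2,b^2,c^2]$.

### Step 2. The whole even part $F=f^{\rm ev}$ vanishes

The polynomial $F$ satisfies (12), since taking even parts commutes with permuting variables. By (13) we have $f(0,x,y)=h(x,y,y-x)$, which is symmetric in $x,y$. Hence $g(x,y):=F(0,x,y)$ is symmetric. Now (12) gives
$$F(x,y,0)=g(x,y),\qquad F(x,0,y)=-2g(x,y).$$
Setting $y=0$ in both identities shows that $g(x,0)=0$. So $F$ vanishes on the three coordinate axes.

Since $\Pi f=0$, no monomial of $F$ involves all three variables. Every monomial of $F$ therefore involves exactly two, and
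$$F(x_1,x_2,x_3)=g(x_1,x_2)+g(x_2,x_3)-2g(x_1,x_3).$$
By (F3) we have $f\in U_3$, so Lemma 6 applies. It reads
$$g(x,y)=g(x,x)+g(y,y).$$
Setting $y=0$ gives $g(x,x)=0$. Hence $g=0$ and $F=0$.

### Step 3. Reduction to two variables

Put $a=x_2$, $b=x_3-x_1$ and $c=x_3+x_1$. Average (13) over the eight sign changes of $x_1,x_2,x_3$, using that $h$ is even in each argument. The result is
$$0=4F=h(a,b,c+a)+h(a,b,c-a)+h(a,c,b+a)+h(a,c,b-a).$$
If $s$ denotes the interchange of $b$ and $c$, this says that $(1+s)T_ch=0$.

Put $k=T_b^{-1}h\in\mathbb Q[a^2,b^2,c^2]$. The operator $T_bT_c$ is invertible and commutes with $s$. Hence $sk=-k$.

By (14), $T_bk=h$ is symmetric in $a,b$. Also $T_ck=-sT_bk=-h(a,c,b)$ is symmetric in $a,c$. By Proposition 4, $k=k(b,c)$ does not depend on $a$. Thus
$$h(a,b,c)=\tfrac12\big(k(b+a,c)+k(b-a,c)\big),\tag{15}$$
where $k$ is antisymmetric, even in each variable, and homogeneous of degree $d$. If $d$ is odd or zero, then $k=0$. So assume that $d\ge2$ is even.

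### Step 4. The cyclic relation forces $k=0$

Put $p=b+c$ and $q=b-c$. We have $h(c,a,b)=h(a,c,b)=-T_ck$. So by (15), the second identity in (14) becomes
$$(T_b-T_c)k+\tfrac12\big(k(p,a)+k(q,a)\big)=0.\tag{16}$$
Setting $a=c=0$ gives $k(b,0)=0$.

Let $\gamma$ be the coefficient of $b^{d-2}c^2$ in $k$. The coefficient of $a^2$ in (16) gives
$$4\,\partial_p\partial_qk=(\partial_b^2-\partial_c^2)k=-\gamma\,(p^{d-2}+q^{d-2}).$$
Since $k$ is antisymmetric, it is odd in $q$. Since its degree is even, it is also odd in $p$. The operator $\partial_p\partial_q$ is injective on such polynomials, so
$$k=-\frac{\gamma}{4(d-1)}\,\big(p^{d-1}q+pq^{d-1}\big).$$
At $c=0$ we have $p=q=b$, so $k(b,0)=0$ forces $\gamma=0$. Hence $k=0$, and therefore $h=0$ and $f=0$. This proves Theorem 2. ∎

## 5. Proof of Theorem 1

**The spanning statement.** Let $N$ be odd, and let $\lambda$ be a linear form on $\operatorname{gr}_3^{\mathfrak D}\mathcal H_N$ that kills the totally odd values. We claim that $\lambda$ kills every product $\zeta^{\mathfrak m}(l)\zeta^{\mathfrak m}(m,n)$ of weight $N$.

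- If $l=1$, the product is zero.
- If $l$ is even, then $m+n$ is odd and $\zeta^{\mathfrak m}(l)\in\mathbb Q\,\zeta^{\mathfrak m}(2)^{l/2}$. By (F1), the product lies in $\mathfrak D_2\mathcal H_N$.
- If $l\ge3$ is odd, then by (F1) we may assume that $m,n\ge3$ are odd. Modulo lower depth, the product equals $\zeta^{\mathfrak m}(l,m,n)+\zeta^{\mathfrak m}(m,l,n)+\zeta^{\mathfrak m}(m,n,l)$, a sum of totally odd values.

This proves the claim. By (F1), $f_\lambda\in\mathfrak{ls}_3$. Since $\Pi f_\lambda=0$, Theorem 2 gives $\lambda=0$. So the totally odd values span $\operatorname{gr}_3^{\mathfrak D}\mathcal H_N$. The description of $\mathfrak D_2\mathcal H_N$ in (F1) completes the spanning statement.

**Parts (a), (b) and (c).** By (F3), $G_3$ vanishes in even weight, so (a) follows. Now $G_r^{\rm odd}=G_r$ for all $r\le3$. Hence $(*_3)$ is the exact sequence in (F3), which proves (b).

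By (3), $\Pi$ is injective on $U_3$. By (F3), the image of $C_{N,3}$ is the weight $N$ part of $\Pi U_3$. Since $U_3$ has weight series $\mathbb O^3-2\mathbb O\mathbb S$, this proves (c).

**Part (d).** Formula (11) says that
$$(\phi\circ g)^{\rm ev}=\phi\otimes g^{\rm ev}+d_\phi(g^{\rm ev}).$$
Here $d_\phi$ is the derivation of the tensor algebra on $\mathbb Q[x^2]$ given on letters by
$$d_\phi\psi=\phi^*(x_1,x_2)\big(\psi(x_1)-\psi(x_2)\big).$$
It kills the letter $x^0$. So it descends to the quotient by the two-sided ideal generated by that letter, which is the tensor algebra $M=\bigoplus_rM_r$. Writing $\phi\cdot m=\phi\otimes m+d_\phi m$ on $M$, we obtain
$$\Pi(\phi\circ g)=\phi\cdot\Pi g,\qquad E_r(\phi\otimes m)=\phi\cdot m.\tag{17}$$
In particular $\operatorname{im}E_2=\Pi U_2$, by (4).

Give $M$ the coproduct $\Delta$ for which $V$ is primitive. For $\psi\in V$, the element $d_\phi\psi\in M_2$ is antisymmetric, hence primitive. So $d_\phi$ is a coderivation. Left multiplication by the primitive element $\phi$ is one too. Hence $m\mapsto\phi\cdot m$ is a coderivation.

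Let $\Delta_{i,j}$ denote the component of $\Delta$ in $M_i\otimes M_j$. For $m\in M_2$ with $\Delta_{1,1}m=\sum m'\otimes m''$, we get
$$\Delta_{1,2}(\phi\cdot m)=\phi\otimes m+\sum m'\otimes(\phi\cdot m'').$$
Thus $\Delta_{1,2}E_3z\equiv z$ modulo $V\otimes\operatorname{im}E_2$, for every $z\in V\otimes M_2$. It follows that
$$\ker E_3\subseteq V\otimes\Pi U_2.\tag{18}$$

The map $\Pi$ is injective on $U_2$ and on $U_3$. By (17) and (18), $1\otimes\Pi$ therefore identifies $\ker(V\otimes U_2\to U_3)$ with $\ker E_3$. By (4), the first of these kernels is the isomorphic image of $\mathbb P\otimes V$. The composite isomorphism $\mathbb P\otimes V\to\ker E_3$ is $\xi_3$. ∎

## 6. Proof of Corollary 3

The space $U=\bigoplus_rU_r$ is the enveloping algebra of the depth-graded motivic Lie algebra $\mathfrak{dg}$, and left multiplication by $V$ is given by (1) [B2]. We quote the following results, which are used only in this section.

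- Goncharov's dihedral Lie coalgebra is dual to $\mathfrak{dg}$ in depths at most three. After adding a one-dimensional abelian summand, its cochain complex in weight $N$ and depth $r$ is the rank $r$ modular complex of $GL_r(\mathbb Z)$ with coefficients in $\operatorname{Sym}^{N-r}$ [G1], [G2].
- For $r=4$, the third cohomology group of this complex is $H^5(GL_4(\mathbb Z),\operatorname{Sym}^{N-4}\otimes\det)$ [G3, §1.3].
- This last group is zero [H, Theorem 1.1].

The depth four part of $H_3(\mathfrak{dg})$ depends only on $\mathfrak{dg}$ in depths at most three. By the results above, it vanishes. The depth three part of $H_3(\mathfrak{dg})$ is $\ker(\mathbb P\otimes V\to V\otimes U_2)$, which vanishes by (4).

Consider the minimal free resolution $H_\bullet(\mathfrak{dg})\otimes U$ of $\mathbb Q$. Its term $H_3\otimes U$ is zero in depths at most four, so $H_2\otimes U\to H_1\otimes U$ is injective in those depths. By (4), the depth two part of $H_2$ is $\mathbb P$. Consequently
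$$\mathbb P\otimes U_2\xrightarrow{\,1\otimes\circ\,}V\otimes U_3\quad\text{is injective.}\tag{19}$$

Dually, $D:G_1\otimes G_3\to\mathbb P^\vee\otimes G_2$ is surjective. By Theorem 1(a), this is exactly the map $D$ in $(*_4)$.

Finally, let $w\in\mathbb P\otimes M_2$ satisfy $\xi_4w=0$. Then $w\in V\otimes\ker E_3$, so (18) gives $w\in\mathbb P\otimes\Pi U_2$. By (17) and the injectivity of $\Pi$ on $U_3$, the lift of $w$ to $\mathbb P\otimes U_2$ lies in the kernel of (19). Hence $w=0$. ∎
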